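\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,bbm}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\vac}{\mathbbm{1}}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\tW}{\tilde{W}}
\newcommand{\Com}{\mathrm{Com}}
\DeclareMathOperator{\wt}{wt}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\title[Nine Ising vectors in $V_{E_8^3}$]{On the vertex operator algebra generated by nine Ising vectors of $3C$-pure type}
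\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we give a short proof of a theorem of Chen and Lam: the commutant of $L_{\widehat{sl}_9(\C)}(3,0)$ in the lattice VOA $V_{E_8^3}$ is of moonshine type and is generated by nine Ising vectors, which afford a Majorana representation of $3^2{:}2$ of $3C$-pure type. The Ising vectors and their products are read off from the Sugawara construction. That they generate the commutant follows from an estimate for their zero modes, which replaces level-rank duality and the theory of parafermion VOAs.
\end{abstract}

\maketitle

\section{Introduction}

Let $V=\oplus_{n\geq 0}V_n$ be a vertex operator algebra (VOA) of \emph{moonshine type}, that is, $V_0=\C\vac$ and $V_1=0$. The formulas $a\cdot b=a_1b$ and $\la a,b\ra\vac=a_3b$ turn $V_2$ into a commutative algebra with an invariant form, the \emph{Griess algebra}. An \emph{Ising vector} is a Virasoro vector which generates a copy of $L(\frac12,0)$, and Miyamoto \cite{Mi1} attached an automorphism $\tau_e$ with $\tau_e^2=1$ to each Ising vector $e$. Lam, Yamada and Yamauchi \cite{LYY,LYY2} obtained nine VOAs generated by two Ising vectors from the affine $E_8$-diagram, among them the $3C$-algebra $U_{3C}$. Sakuma \cite{Sa} proved that, in the positive definite case, these account for all Griess algebras generated by two Ising vectors. His theorem led Ivanov \cite{Iv} to the axioms of a Majorana representation.

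In \cite{CL}, Chen and Lam considered the commutant $\tW$ of the affine VOA $L_{\widehat{sl}_9(\C)}(3,0)$ in $V_{E_8^3}$. Their main theorem says that $\tW$ is of moonshine type, has central charge $4$, and is generated by nine Ising vectors of a positive definite real form; that any two of these vectors generate $U_{3C}$; and that their Miyamoto involutions generate $3^2{:}2$. They locate the Ising vectors in $\tW$ by computing with lattice vertex operators. To prove generation, they use level-rank duality to split $\tW$ into nine irreducible modules for the parafermion VOA $K(sl_3(\C),9)$. They then find the Dong--Wang generators \cite{DW} of this VOA, and a nonzero vector of each module, inside the subVOA $W$ generated by the Ising vectors.

In this article, we prove the whole theorem without decomposing $\tW$. The idea is as follows. The Virasoro element of $\tW$ is $\frac89$ times the sum of the nine Ising vectors. On the lowest weight space of the orthogonal complement of $W$ in $\tW$, the zero mode of an Ising vector can only have the eigenvalues $0$, $\frac1{16}$, $\frac12$. Hence the lowest weight is at most $4$. Averaging over the Miyamoto involutions improves the bound to $\frac94$, apart from one case which unitarity forbids. Therefore it suffices to compare $W$ and $\tW$ in weights at most $2$, and there Schur's lemma applies.

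The construction and the formula for the Virasoro element are due to Chen and Lam, but no result of \cite{CL} is assumed. The basic Ising vector comes from \cite{DLMN}, and its involution was identified with a transposition of tensor factors in \cite[Section 5]{CL2}. Passing to the lowest weight space of an orthogonal complement is a standard device. Our contribution is the estimate on that space.

The article is arranged as follows. Section 2 lists the standard facts that we use. Section 3 contains the short argument for the uniqueness of the Griess algebra. In Section 4, we construct the Ising vectors and determine $\tW_1$ and $\tW_2$. In Section 5, we prove $W=\tW$. In Section 6, we identify the subVOAs generated by two of the Ising vectors and collect the results in Theorem \ref{main}. The parafermion decomposition is recovered at the end as a corollary.

\section{Preliminary}

We write $Y(a,z)=\sum a_nz^{-n-1}$ and, for homogeneous $a$, $a(n)=a_{n+\wt a-1}$. Thus $a(n)$ lowers weights by $n$.

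\begin{rem}\label{unitary}
Let $V$ be a VOA with $V_0=\C\vac$ which has a real form with a positive definite invariant form. We call the elements of the real form \emph{real} and extend the form to a Hermitian inner product $(\ |\ )$ on $V$, normalized by $(\vac|\vac)=1$. Automorphisms preserving the real form are unitary. If $a\in V_2$ is real and $L(1)a=0$, then $a(n)$ is adjoint to $a(-n)$. If such an $a$ is a Virasoro vector of central charge $c$, then $V$ is a unitary module for its Virasoro algebra, and $a$ generates the simple VOA $L(c,0)$.
\end{rem}

\begin{thm}[\cite{FQS}]\label{fqs}
In a unitary Virasoro module of central charge $1-\frac{6}{m(m+1)}$, where $m\geq3$ is an integer, every highest weight has the form
\[
h=\frac{((m+1)i-mj)^2-1}{4m(m+1)},\qquad i,j\in\Z,\quad 1\leq j\leq i<m.
\]
In particular, $h\in\{0,\frac12,\frac1{16}\}$ if $c=\frac12$, and $528h+1$ is a perfect square if $c=\frac{21}{22}$.
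\end{thm}

\begin{thm}[\cite{Mi1}]
Let $e\in V$ be an Ising vector. Let $\tau_e$ act as $1$ on the eigenspaces of $e(0)$ with eigenvalue in $\frac12\Z$ and as $-1$ on those with eigenvalue in $\frac1{16}+\Z$. Then $\tau_e$ is an automorphism of $V$.
\end{thm}

\begin{rem}\label{gko}
We also use the coset construction \cite{GKO}, \cite[Section 5]{FZ}. Let $\om$ be the Virasoro element of $V$, and let $A$ be a subVOA whose Virasoro element $\om'\in V_2$ satisfies $L(1)\om'=0$. Then $\om-\om'$ is the Virasoro element of the commutant $\Com_V(A)$. It commutes with $\om'$, and the central charges add.
\end{rem}

\subsection{3C-algebra}
Let $M\cong\sqrt2E_8$, and form $V_M$ with the trivial cocycle. Denote its Virasoro element by $\om_M$ and set
\[
e_M=\frac1{16}\om_M+\frac1{32}\sum_{\gamma\in M,\ \la\gamma,\gamma\ra=4}e^\gamma.
\]
A character of $M$ of order $3$ with kernel $\sqrt2A_8$ defines an automorphism $\sigma$ of $V_M$.

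\begin{df}\label{3C}
The \emph{$3C$-algebra} $U_{3C}$ is the subVOA of $V_M$ generated by $e_M$ and $\sigma e_M$ (see \cite{LYY,LYY2}).
\end{df}

\begin{df}
Three distinct Ising vectors form a \emph{$3C$-triple} if, for every ordering $x,y,z$ of them,
\begin{equation}\label{triple}
\tau_xy=z,\qquad x\cdot y=\frac1{32}(x+y-z),\qquad \la x,y\ra=\frac1{2^8}.
\end{equation}
\end{df}

These are the relations of the Griess algebra of $U_{3C}$.

\section{Griess algebras of $3C$-pure type}

In this section, we check that the group leaves no choice for the Griess algebra. By $3^2{:}2$ we mean the group of maps $q\mapsto p\pm q$ of the plane $\F_3^2$. Its nine involutions are the reflections in the nine points.

\begin{prop}\label{unique}
Let $X$ be a set of nine Ising vectors in a VOA of moonshine type. Suppose that any two of them belong to a $3C$-triple and that their Miyamoto involutions generate $3^2{:}2$. Then $X$ can be indexed by $\F_3^2$ so that the affine lines are $3C$-triples. In particular, $X$ is a basis of the Griess subalgebra that it generates, and this algebra and its form are unique up to isomorphism.
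\end{prop}

\begin{proof}
For distinct $x,y\in X$, the involution $\tau_x$ fixes $x$ and $\tau_y$ does not. So $x\mapsto\tau_x$ is a bijection onto the nine reflections, and this indexes $X$. If $\{x,y,z\}$ is a line, then $\tau_z=\tau_x\tau_y\tau_x$, and \eqref{triple} gives
\[
\tau_xz=\tau_zx=\tau_x\tau_yx=\tau_x\tau_xy=y.
\]
Hence $z=\tau_xy$ and the line is a $3C$-triple. Now \eqref{triple} determines all products and inner products. The Gram matrix has $\frac14$ on the diagonal and $2^{-8}$ elsewhere, so it is nonsingular.
\end{proof}

\section{Commutant subVOAs of $V_{E_8^3}$}

In this section, we obtain the Ising vectors and their products from one formula for coset Virasoro elements.

Recall that $V_{E_8}$ is the level one affine VOA generated by the simple Lie algebra $\fg=(V_{E_8})_1$ of type $E_8$. It has a positive definite real form whose weight one space is a compact form $\fg_\R$ of $\fg$ containing $\sqrt{-1}\,E_8$ \cite{FLM,Mi2}. Choose $\mathbf a\in E_8$ with $\{\beta\in E_8\mid\la\beta,\mathbf a\ra\in3\Z\}\cong A_8$ and put $r=\exp(\frac{2\pi\sqrt{-1}}3\mathbf a(0))$. Then $r$ has order $3$ and preserves the real form. Its eigenspaces on $\fg$ give the familiar decomposition
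\begin{equation}\label{branch}
\fg=\fk\oplus\Lambda^3\C^9\oplus\Lambda^6\C^9,\qquad \fk=\fg^r\cong sl_9(\C).
\end{equation}
The subalgebra $\fk$ generates $V_{A_8}$. Since $A_8$ has full rank in $E_8$, the Virasoro element $\om$ of $V_{E_8}$ is the Sugawara vector of both $\fg$ and $\fk$.

\begin{nota}
From now on, $V=V_{E_8^3}=V_{E_8}^{\otimes3}$, with the product real form. We write $v^{(k)}$ for the copy of $v\in V_{E_8}$ in the $k$-th factor, and $r_k$ for $r$ acting on that factor.

Let $\fs$ be $\fg$ or $\fk$, so that its dual Coxeter number $h^\vee$ is $30$ or $9$. For $k\neq l$, set
\[
t_\fs^{kl}=\sum_u u^{(k)}(-1)u^{(l)},\qquad q_\fs^{kl}=\om^{(k)}+\om^{(l)}-t_\fs^{kl},
\]
where $u$ runs over an orthonormal basis of $\fs$ for the normalized Killing form. The basis can be taken in $\sqrt{-1}\,\fg_\R$, so these vectors are real. They are killed by $L(1)$.

For $I\subset\{1,2,3\}$, the diagonal vectors $\sum_{k\in I}u^{(k)}$, $u\in\fs$, generate $L_{\hat\fs}(|I|,0)$. Let $C(\fs,I)$ be its commutant in the tensor product of the factors indexed by $I$. Every $C(\fs,I)$ is contained in
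\[
\tW:=C(\fk,\{1,2,3\})=\Com_V\big(L_{\widehat{sl}_9(\C)}(3,0)\big).
\]
\end{nota}

\begin{lem}\label{coset}
Let $m=|I|$. The Virasoro element and the central charge of $C(\fs,I)$ are
\[
\frac1{m+h^\vee}\sum_{k,l\in I,\ k<l}q_\fs^{kl}\qquad\text{and}\qquad\frac{8m(m-1)}{m+h^\vee}.
\]
\end{lem}

\begin{proof}
Since $\sum_uu(-1)u=2(1+h^\vee)\om$, the Sugawara vector of the diagonal is
\[
\frac1{m+h^\vee}\Big((1+h^\vee)\sum_{k\in I}\om^{(k)}+\sum_{k<l}t_\fs^{kl}\Big).
\]
Subtract it from $\sum_{k\in I}\om^{(k)}$. The central charge of the difference is $8m-m\dim\fs/(m+h^\vee)$, and $\dim\fs=8(1+h^\vee)$.
\end{proof}

\begin{nota}
The Virasoro element $e=\frac1{32}q_\fg^{12}$ of $C(\fg,\{1,2\})$ has central charge $\frac12$, so it is an Ising vector by Remark \ref{unitary}. Let $\rho=r_1r_2^{-1}$ and let $\pi$ be the cyclic permutation $(123)$ of the tensor factors. For $p=(i,j)\in\F_3^2$, set
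\[
g_p=\rho^i\pi^j,\qquad e^p=e^{i,j}=g_pe,\qquad\tau_p=\tau_{e^p}.
\]
Let $W$ be the subVOA generated by the $e^p$.
\end{nota}

The automorphisms $r_k$ and $\pi$ preserve the real form and fix the diagonal $\fk$ pointwise. Hence the $e^p$ are real Ising vectors in $\tW$, and $W\subset\tW$. As $r_kr_l$ fixes $q_\fg^{kl}$, we have
\begin{equation}\label{nine}
e^{i,0}=\tfrac1{32}r_1^{-i}q_\fg^{12},\qquad
e^{i,1}=\tfrac1{32}r_2^{-i}q_\fg^{23},\qquad
e^{i,2}=\tfrac1{32}r_3^{-i}q_\fg^{31}.
\end{equation}

\begin{lem}\label{low}
We have $\tW_1=0$, and the nine vectors $e^p$ form a basis of $\tW_2$.
\end{lem}

\begin{proof}
Vectors of $\tW$ are invariant under the zero modes of the diagonal $\fk$. By \eqref{branch}, there are no nonzero invariants in $V_1=\fg^{\oplus3}$.

The space $V_2$ is the sum of three copies of $(V_{E_8})_2$ and three copies of $\fg\otimes\fg$. An invariant in $(V_{E_8})_2$ has weight zero for the Cartan subalgebra $\fh=\C\otimes_\Z E_8$, so it lies in the Heisenberg part $S^2\fh\oplus\fh$. It is also fixed by the Weyl group $S_9$ of $\fk$, so it is a multiple of $\om$. By \eqref{branch} and Schur's lemma, $(\fg\otimes\fg)^\fk\cong\mathrm{End}_\fk(\fg)$ has the basis $1,r,r^2$. In view of \eqref{nine}, the three $\om^{(k)}$ and the nine $e^p$ therefore form a basis of the invariants in $V_2$.

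Finally, for $u\in\fk$, the diagonal mode $\sum_ku^{(k)}(1)$ sends $\sum_kc_k\om^{(k)}$ to $\sum_kc_ku^{(k)}$. So no nonzero combination of the $\om^{(k)}$ lies in $\tW$.
\end{proof}

\begin{lem}\label{group}
As automorphisms of $\tW$, the $g_p$ form a group $H\cong3^2$, and
\[
\tau_p=g_{2p}\tau_e,\qquad\tau_pe^q=e^{-p-q}.
\]
The $\tau_p$ generate the group $G=H{:}\la\tau_e\ra\cong3^2{:}2$.
\end{lem}

\begin{proof}
Let $s$ be the transposition of the first two tensor factors. For $u\in\fg$, the operator $t_\fg^{12}(0)$ interchanges $u^{(1)}$ and $u^{(2)}$ and kills $u^{(3)}$. Thus $e(0)=\frac1{32}(1-s)$ on $V_1$. It follows that $\tau_e=s$ on $V_1$, and hence on $V$. In particular, $\tau_e$ inverts $\rho$ and $\pi$.

The commutator $\rho\pi\rho^{-1}\pi^{-1}=r_1r_2r_3$ is the exponential of a zero mode of the diagonal $\fk$, so it is trivial on $\tW$. Therefore $g_pg_q=g_{p+q}$ on $\tW$. The $g_p$ are distinct because the $e^p$ are. The remaining assertions follow from $\tau_p=g_p\tau_eg_p^{-1}$.
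\end{proof}

By a \emph{line} we mean a set $\{e^p\mid p\in\ell\}$, where $\ell$ is an affine line of $\F_3^2$.

\begin{lem}\label{lines}
\begin{enumerate}
\item The Virasoro element of $\tW$ is $\tilde\om=\frac89\sum_pe^p$, of central charge $4$.
\item Every line $\{x,y,z\}$ lies in a subVOA of $\tW$ with Virasoro element $\eta=\frac{32}{33}(x+y+z)$. The vectors $x$, $\eta-x$, $\tilde\om-\eta$ are mutually commuting Virasoro vectors of central charges $\frac12$, $\frac{21}{22}$, $\frac{28}{11}$.
\item Every line is a $3C$-triple.
\end{enumerate}
\end{lem}

\begin{proof}
The orthogonal projection of $\fg$ onto $\fk$ is $\frac13(1+r+r^2)$. Hence
\[
e^{0,0}+e^{1,0}+e^{2,0}=\tfrac3{32}q_\fk^{12},\qquad
e^{0,0}+e^{0,1}+e^{0,2}=\tfrac1{32}(q_\fg^{12}+q_\fg^{23}+q_\fg^{31}).
\]
Adding the three images of the first identity under the powers of $\pi$, we get (1) from Lemma \ref{coset}.

The two displayed lines lie in $C(\fk,\{1,2\})$ and $C(\fg,\{1,2,3\})$, respectively. In both cases, Lemma \ref{coset} shows that the Virasoro element is $\eta$ and the central charge is $\frac{16}{11}$. By \eqref{nine}, $r_3^{\,i}$ maps the second line to $\{e^{0,0},e^{i,1},e^{2i,2}\}$. This accounts for all lines through $e$, and $H$ acts by translations. So every line is the image of a displayed one under an automorphism of $\tW$, and (2) follows from Remark \ref{gko}.

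For (3), we have $\tau_xy=z$ by Lemma \ref{group}, so $\tau_x$ negates $y-z$. It negates no nonzero vector of $\tW_0\oplus\tW_1=\C\vac$. Thus $y-z$ is a highest weight vector for $x$, necessarily of weight $\frac1{16}$. Together with $x\cdot\eta=2x$, this gives
\[
x\cdot(y-z)=\tfrac1{16}(y-z),\qquad x\cdot(y+z)=\tfrac1{16}x,
\]
and hence the product in \eqref{triple}. Finally,
$2\la x,y\ra=\la x\cdot x,y\ra=\la x,x\cdot y\ra=\frac1{32}\la x,x\ra=2^{-7}$.
\end{proof}

\section{Generators of $\tW$}

We now come to the main step.

\begin{thm}\label{gen}
The nine Ising vectors generate $\tW$, that is, $W=\tW$.
\end{thm}

\begin{proof}
Let $N$ be the orthogonal complement of $W$ in $\tW$. It is graded, and by Remark \ref{unitary} it is stable under $G$ and under all $e^p(n)$. Suppose $N\neq0$ and let $T=N_d$ be its nonzero homogeneous subspace of lowest weight. By Lemma \ref{low}, $d\geq3$.

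For $n>0$ we have $e^p(n)T=0$. Hence the eigenvalues of the self-adjoint operator $e^p(0)$ on $T$ are $0$ or $\frac12$ where $\tau_p=1$, and $\frac1{16}$ where $\tau_p=-1$. As Hermitian operators on $T$, we thus have
\[
e^p(0)\leq\frac9{32}+\frac7{32}\tau_p.
\]
By Lemma \ref{group}, $\sum_p\tau_p=9P\tau_e$, where $P=\frac19\sum_pg_p$ is the orthogonal projection onto the $H$-fixed vectors. Summing over $p$ and using Lemma \ref{lines}(1), we obtain
\[
d=\frac89\sum_pe^p(0)\leq\frac94+\frac74P\tau_e\qquad\text{on }T.
\]
If $\tau_ev=-v$ for some nonzero $v\in T$, then $(P\tau_ev|v)=-(Pv|v)\leq0$. This gives $d\leq\frac94$, which is impossible.

Therefore $\tau_e$ is trivial on $T$. So are its conjugates, and hence so is $G$. The nine operators $e^p(0)=g_pe(0)g_p^{-1}$ then agree on $T$, and each is the scalar $d/8$. Since $d\geq3$, this scalar must be $\frac12$. Take a line $\{x,y,z\}$. By Lemma \ref{lines}(2), $\eta-x$ is a real Virasoro vector of central charge $\frac{21}{22}$. The nonzero vectors of $T$ are highest weight vectors for it, of weight
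\[
h=\frac{32}{33}\cdot\frac32-\frac12=\frac{21}{22}.
\]
But $528h+1=505$ is not a square, contrary to Theorem \ref{fqs}. Hence $N=0$.
\end{proof}

\section{$3C$ subVOAs and $W$}

It remains to see that each line generates $U_{3C}$ as a VOA. This is a case of a uniqueness theorem of Zheng \cite{Zh}, which rests on \cite{DZ} and uses fusion rules and quantum dimensions. We give a direct proof by reordering modes. Arguments of this kind were used for Ising vectors of $\sigma$-type in \cite{JLY}.

\begin{lem}\label{pairs}
Any two distinct vectors $e^p$, $e^q$ generate a subVOA isomorphic to $U_{3C}$.
\end{lem}

\begin{proof}
Realize $V_{E_8}$ with a bilinear cocycle such that $e^\al e^{-\al}=-e^0$ for all roots $\al$. The product cocycle is trivial on $M=\{(\al,-\al,0)\mid\al\in E_8\}$, and $-e^{-\al}$ is dual to $e^\al$ in $\fg$. In $q_\fg^{12}$, the terms $\om^{(1)}+\om^{(2)}$ and the Cartan part add up to $2\om_M$, and the root part is $\sum_\al e^{(\al,-\al,0)}$. Thus $e=e_M$, and the pair $e$, $r_1e=e^{2,0}$ generates $U_{3C}$ by Definition \ref{3C}. It suffices to show that all pairs generate isomorphic VOAs.

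Let $U$ be generated by a pair $x,y$, and let $\{x,y,z\}$ be its line. By Lemma \ref{lines}, $U$ contains $z$ and has Virasoro element $\eta$. Put $w=x_0y$, $D=L(-1)$ and $B=\mathrm{span}\{x,y,\eta\}$. A \emph{word} is a product of modes of the letters $x,y,\eta,w$. Its \emph{degree} is the sum of the weights of its letters. We call a formula \emph{universal} if its coefficients do not depend on the pair.

\smallskip
\noindent\emph{Claim.} For letters $a,b$, the commutator $[a_m,b_n]$ is given on each $\oplus_{i\leq d}U_i$ by a universal finite combination of words of degree less than $\wt a+\wt b$.
\smallskip

We use $[a_m,b_n]=\sum_{k\geq0}\binom mk(a_kb)_{m+n-k}$ and distinguish three cases.

(i) For $a,b\in B$ and $k\geq0$, there is a universal expression for $a_kb$ in $\C\vac+B+DB+\C w$. For $k\geq1$ this follows from \eqref{triple} and $U_1=0$. For $k=0$ it follows from $\eta_0=D$ and
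\[
x_0x=x_0\eta=Dx,\qquad y_0y=y_0\eta=Dy,\qquad y_0x=D(x\cdot y)-w.
\]
So the commutators have degree at most $3$.

(ii) For $a\in\{x,\eta\}$ and $k\geq1$, the Virasoro relations give $a_kw=x_0a_ky+kx_{k-1}y$, which is known from (i). Also $\eta_0w=Dw$. To find $x_0w$, write
\[
y=\tfrac1{64}x+\tfrac{33}{64}(\eta-x)+u,\qquad u=\tfrac12(y-z).
\]
The vector $u$ is the highest weight vector of a copy of $L(\frac12,\frac1{16})$ for $x$, so it satisfies the level two relation $x_0x_0u=\frac34x_{-1}u$. Hence
\[
x_0w=\tfrac1{64}D^2x+\tfrac34x_{-1}u.
\]
The modes of all these vectors are combinations of words of degree at most $4$. This settles $[x_m,w_n]$ and $[\eta_m,w_n]$. Since $w=D(x\cdot y)-y_0x$, the case $[y_m,w_n]$ follows by exchanging $x$ and $y$ and using (i).

(iii) By (i) and (ii), the bracket with a mode of $x$ or $y$ raises the degree of a word by at most one. As $w_m=[x_0,y_m]$, the Jacobi identity expresses $[w_m,w_n]$ universally by words of degree at most $5$. The Claim is proved.

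\smallskip
By the Claim, a word $R$ acting on $\vac$ can be reordered as $a^1(n_1)\cdots a^k(n_k)$ with $n_1\leq\dots\leq n_k$, up to a universal combination of words of lower degree. A nonempty ordered word either kills $\vac$ (if $n_k\geq0$) or sends it to a vector of positive weight (if $n_k<0$). By induction on the degree, $(R\vac|\vac)$ is independent of the pair. Taking adjoints, so is $(R\vac|R'\vac)$ for all words $R,R'$ in $x$ and $y$. These vectors $R\vac$ span $U$, and the form is positive definite. Matching them for two pairs therefore gives a well defined linear bijection. It preserves $\vac$ and $\eta$ and intertwines the modes of the generators, so it is an isomorphism of VOAs.
\end{proof}

We have now proved the theorem of Chen and Lam.

\begin{thm}\label{main}
The subVOA $W$ generated by the nine Ising vectors $e^{i,j}$ is equal to $\Com_{V_{E_8^3}}(L_{\widehat{sl}_9(\C)}(3,0))$. Moreover:
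\begin{enumerate}
\item $W$ is of moonshine type and has central charge $4$, and the $e^{i,j}$ lie in a positive definite real form of $W$.
\item Any two of the $e^{i,j}$ generate $U_{3C}$, and the nine Miyamoto involutions generate a subgroup $3^2{:}2$ of $\mathrm{Aut}(W)$.
\item $W_2$ is the $9$-dimensional Griess algebra of Proposition \ref{unique}, and $W$ is already generated by $e^{0,0}$, $e^{0,1}$ and $e^{1,0}$.
\item $L(\frac12,0)\otimes L(\frac{21}{22},0)\otimes L(\frac{28}{11},0)$ is a full subVOA of $W$.
\end{enumerate}
\end{thm}

\begin{proof}
The equality is Theorem \ref{gen}. Part (1) follows from Lemmas \ref{low} and \ref{lines}(1), the real form being the real subVOA generated by the $e^{i,j}$. Part (2) is Lemmas \ref{pairs} and \ref{group}. Part (3) follows from Lemmas \ref{low} and \ref{lines}(3), because three non-collinear points yield all of $\F_3^2$ by repeatedly completing lines. Part (4) follows from Lemma \ref{lines}(2) and Remark \ref{unitary}.
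\end{proof}

\subsection{Parafermion VOA}
For completeness, we recover the decomposition found in \cite{CL}, by essentially their argument. Nothing above depends on it. For $\lambda$ in the root lattice $A_2\subset\Z^3$, let $K(\lambda)$ be the space of highest weight vectors of weight $\lambda$ for the Heisenberg subalgebra of $L_{\widehat{sl}_3(\C)}(9,0)$. Thus $K(0)=K(sl_3(\C),9)$. Level-rank duality \cite{NT,La} says that the commutant in $V_{A_{26}}$ of the diagonal $L_{\widehat{sl}_9(\C)}(3,0)\subset V_{A_8^3}$ is $L_{\widehat{sl}_3(\C)}(9,0)$, with Cartan subalgebra the orthogonal complement of $A_8^3$.

\begin{cor}
Let $\al_1,\al_2$ be simple roots of $A_2$. Then $K(sl_3(\C),9)$ is a full subVOA of $W$, and as a module for it,
\[
W\cong\bigoplus_{i,j=0,\pm1}K\big(3(i\al_1+j\al_2)\big).
\]
\end{cor}

\begin{proof}
Let $[n]\in A_8^*/A_8$ be the projection of the set of vectors in $\Z^9$ with coordinate sum $n$. In $V_{A_{26}}$, the Heisenberg highest weight vectors of weight $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ form the $V_{A_8^3}$-module $V_{[\lambda_1]}\otimes V_{[\lambda_2]}\otimes V_{[\lambda_3]}$. By duality, $K(\lambda)$ is the subspace of this module killed by the nonnegative modes of the diagonal $\fk$. Now $E_8=[0]\cup[3]\cup[6]$, and $r_1r_2r_3$ is trivial on $W=\tW$. So the summands of $V$ which meet $W$ nontrivially are among those indexed by $\lambda\in3A_2/9A_2$, and the summand indexed by $\lambda$ contributes $K(\lambda)$. The one with $\lambda=0$ contains $\tilde\om$.
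\end{proof}

\end{document}
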